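\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jcb}{\mathrm{jcb}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A sharp multilinear Grothendieck inequality\\ for the jointly completely bounded norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the largest possible ratio between the jointly completely bounded norm and the operator norm of a multilinear form on~$\ell_\infty^n$. It has order exactly $n^{1/4}$ for trilinear forms and $n^{(m-2)/4}$ for $m$-linear forms. Equivalently, this is the largest quantum violation of an $m$-partite correlation Bell inequality with $n$ inputs per party. This solves a problem raised by Pisier and by Bri\"et and Palazuelos. The best upper bound previously known was $O(n^{(m-2)/2})$. The proof rests on a multipartite version of Tsirelson's vector bound that holds for all entangled states and does not depend on their dimension.
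\end{abstract}

\section{Introduction}

Throughout, $\Phi:\ell_\infty^{n_1}\times\cdots\times\ell_\infty^{n_m}\to\C$ is an $m$-linear form, $\|\Phi\|$ is its operator norm and
\[
T(i)=\Phi(e_{i_1},\dots,e_{i_m}),\qquad i=(i_1,\dots,i_m),
\]
are its coefficients. For $m=2$, Grothendieck's theorem~\cite{Gro53} provides an absolute constant~$K_G$ such that
\begin{equation}\label{eq:GT}
\Big|\sum_{a,b}T(a,b)\langle u_1(a),u_2(b)\rangle\Big|\leq K_G\|\Phi\|
\end{equation}
for all vectors $u_1(a),u_2(b)$ in the unit ball of a complex Hilbert space. The survey~\cite{Pis12a} describes the many uses of this inequality, as well as the long search for an analogue in three or more variables.

\subsection{The jointly completely bounded norm}

Replacing the scalar arguments of $\Phi$ by matrices, and their products by tensor products, gives the \emph{jointly completely bounded norm}
\[
\|\Phi\|_{\jcb}=\sup\Big\|\sum_iT(i)\,X_1(i_1)\otimes\cdots\otimes X_m(i_m)\Big\|.
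\]
Here the supremum runs over all $d\in\N$ and all matrices $X_j(a)\in M_d$ of norm at most~$1$. Taking $d=1$ shows that $\|\Phi\|\leq\|\Phi\|_{\jcb}$.

For bilinear forms these two norms are equivalent. As Tsirelson observed~\cite{Tsi87}, one can write
\begin{equation}\label{eq:tsirelson}
\langle\psi,(X_1(a)\otimes X_2(b))\psi'\rangle=\langle(X_1(a)^*\otimes\Id)\psi,(\Id\otimes X_2(b))\psi'\rangle.
\end{equation}
This turns matrices into vectors, after which~\eqref{eq:GT} gives $\|\Phi\|_{\jcb}\leq K_G\|\Phi\|$.

\subsection{The multilinear problem}

An inner product has only two sides, so~\eqref{eq:tsirelson} leaves no room for a third matrix. To measure what is lost, define
\[
C(n_1,\dots,n_m)=\sup_{\Phi\neq0}\frac{\|\Phi\|_{\jcb}}{\|\Phi\|}.
\]
P\'erez-Garc\'ia, Wolf, Palazuelos, Villanueva and Junge~\cite{PWPVJ08} proved that $C(n,n,n)$ is unbounded, which answered a question of Tsirelson. Bri\"et and Vidick~\cite{BV13} showed that it lies between $n^{1/4}$, up to logarithmic factors, and $O(n^{1/2})$. After refinements by Pisier~\cite{Pis12b}, the best known estimates for $m$-linear forms were
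\begin{equation}\label{eq:known}
c_m\,n^{(m-2)/4}(\log n)^{-m/2}\leq C(n,\dots,n)\leq K_G\,n^{(m-2)/2}.
\end{equation}
Pisier~\cite[Section~3]{Pis12b} asked for the true order of $C(n,n,n)$, mentioning $n^{1/2}$ as a possibility, and more generally for that of $C(n_1,n_2,n_3)$. The problem is also recorded as open by Bri\"et and Palazuelos~\cite{BP19}.

We solve it for any number of variables and all dimensions.

\begin{theorem}\label{thm:main}
For every $m\geq3$ there is a constant $c_m>0$ such that for all positive integers $n_1\leq\dots\leq n_m$,
\[
c_m\,(n_1\cdots n_{m-2})^{1/4}\leq C(n_1,\dots,n_m)\leq2K_G^{m-1}\,(n_1\cdots n_{m-2})^{1/4}.
\]
In particular, every trilinear form on $\ell_\infty^n$ satisfies $\|\Phi\|_{\jcb}\leq2K_G^2\,n^{1/4}\|\Phi\|$, and this is optimal up to the constant.
\end{theorem}

The main content of Theorem~\ref{thm:main} is the upper bound. It comes from a substitute for~\eqref{eq:tsirelson} that works for every~$m$. For finite-dimensional Hilbert spaces $H_1,\dots,H_m$ and a tensor $\psi\in H_1\otimes\cdots\otimes H_m$, put
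\begin{equation}\label{eq:nu}
\nu(\psi)=\max\big\{\|(K_1\otimes\cdots\otimes K_m)\psi\|\;:\;K_j\in B(H_j),\ \|K_j\|_4\leq1\big\},
\end{equation}
where $\|\cdot\|_p$ is the Schatten $p$-norm. Define the \emph{vector norm} of $\Phi$ by
\[
\|\Phi\|_{\vect}=\sup\Big|\sum_iT(i)\,\big\langle\psi,u_1(i_1)\otimes\cdots\otimes u_m(i_m)\big\rangle\Big|,
\]
where the supremum runs over all such spaces, all $\psi$ with $\nu(\psi)\leq1$ and all vectors $u_j(a)$ in the unit ball of~$H_j$. If $m=2$, then $\nu(\psi)$ is the operator norm of $\psi$ viewed as a matrix, and $\|\Phi\|_{\vect}$ is the supremum of the left-hand side of~\eqref{eq:GT}. The next theorem therefore extends Tsirelson's bound.

\begin{theorem}\label{thm:vector}
For every $m\geq2$ and every $m$-linear form $\Phi$ as above, $\|\Phi\|_{\jcb}\leq2\|\Phi\|_{\vect}$.
\end{theorem}

Earlier results on the multilinear jointly completely bounded norm were mostly negative. Besides the counterexamples mentioned above, Bri\"et and Palazuelos~\cite{BP19} showed that the operator space Grothendieck theorem of~\cite{PS02,HM08} does not extend to trilinear forms, even on~$\ell_\infty^n$. Positive results required extra structure. The ratio is bounded if the matrices are only tested on a GHZ state~\cite{PWPVJ08}, or on a Schmidt or clique-wise entangled state~\cite{BBLV13}. It is also bounded for trilinear forms that come from games with a perfect entangled strategy~\cite{BWH20}. The multilinear Grothendieck inequalities of Blei~\cite{Ble79} and Tonge~\cite{Ton78} hold for all forms, but they concern vectors and not matrices. Theorem~\ref{thm:vector} is what allows us to apply them.

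These results have a direct meaning in quantum information theory (see~\cite{PV16}). A real tensor $T$ with $\sum_i|T(i)|=1$ describes an $m$-player XOR game, or correlation Bell inequality, in which player~$j$ has $n_j$ possible questions. Up to factors that depend only on~$m$, its classical bias is $\|\Phi\|$ and its entangled bias is $\|\Phi\|_{\jcb}$. Theorem~\ref{thm:main} thus gives the largest advantage that entanglement of any finite dimension can provide in such a game. In the last section we also show that if all but one of the players get independent questions, then the classical bias is at least a constant times the square of the entangled bias.

The idea behind Theorem~\ref{thm:vector} is as follows. We may assume that the operator whose norm we want to bound is Hermitian, with top eigenvector~$\psi$. We take many copies of $\psi$ and of its complex conjugate, and consider a product vector that is best correlated with the resulting tensor. On this tensor, $\nu$ agrees with the injective norm up to a subexponential factor. An entropy argument shows that on a sparse set of the copies, each factor of the product vector behaves like a short mixture of product states. We apply the operator to those copies only. Each application multiplies the correlation by the eigenvalue, while its cost in the norm dual to~$\nu$ is at most the vector norm. Comparing the two gives the theorem.

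Pairing a tensor with its conjugate is a device from the work of Hayden and Winter~\cite{HW08}, and injective norms of high tensor powers were studied by Montanaro~\cite{Mon13}. Removing correlations by conditioning on a few random coordinates is a technique used by Raghavendra and Tan~\cite{RT12} and, for quantum states, by Brand\~ao and Harrow~\cite{BH16}. Our lower bound uses the construction of~\cite{BV13}, in the decoupled form of~\cite{Pis12b}, with an analysis that avoids the logarithms in~\eqref{eq:known}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}

All Hilbert spaces are complex and finite-dimensional, and inner products are linear in the second argument. Logarithms are in base~$2$, and $[n]$ stands for $\{1,\dots,n\}$. An undecorated norm is the Euclidean norm of a vector or the operator norm of a matrix.

The injective norm $\|\psi\|_{\inj}$ of $\psi\in H_1\otimes\cdots\otimes H_m$ is the maximum of $|\langle\psi,v_1\otimes\cdots\otimes v_m\rangle|$ over unit vectors $v_j\in H_j$. If $\psi'\in H_1'\otimes\cdots\otimes H_m'$, then $\psi\boxtimes\psi'$ denotes the tensor product of $\psi$ and $\psi'$, regarded again as a tensor with $m$ factors:
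\[
\psi\boxtimes\psi'\in(H_1\otimes H_1')\otimes\cdots\otimes(H_m\otimes H_m').
\]
Clearly $\|\psi\boxtimes\psi'\|_{\inj}\geq\|\psi\|_{\inj}\|\psi'\|_{\inj}$. We write $\overline\psi$ for the entrywise conjugate of $\psi$ in fixed orthonormal bases.

Let $\nu^*$ be the norm dual to~$\nu$. In this notation,
\begin{equation}\label{eq:vecdual}
\|\Phi\|_{\vect}=\sup\Big\{\nu^*\Big(\sum_iT(i)\,u_1(i_1)\otimes\cdots\otimes u_m(i_m)\Big)\;:\;\|u_j(a)\|\leq1\Big\}.
\end{equation}

\begin{lemma}\label{lem:nu}
Let $\xi,\zeta,\psi$ be tensors with $m$ factors, and let $K_j,B_j$ be linear maps between Hilbert spaces. Whenever the expressions are defined, we have
\begin{enumerate}
\item[(a)] $\nu^*\big((K_1\otimes\cdots\otimes K_m)\zeta\big)\leq\|\zeta\|\prod_j\|K_j\|_4$;
\item[(b)] $\nu^*\big((B_1\otimes\cdots\otimes B_m)\xi\big)\leq\nu^*(\xi)\prod_j\|B_j\|$;
\item[(c)] $\nu^*(\xi\boxtimes\zeta)\leq\nu^*(\xi)\,\nu^*(\zeta)$;
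\item[(d)] $\nu(\psi)^2\leq\|\psi\boxtimes\overline\psi\|_{\inj}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $K_j$ by $(K_j^*K_j)^{1/2}$ shows that in~\eqref{eq:nu} the maps $K_j$ may take values in arbitrary Hilbert spaces. Item~(a) then follows from the Cauchy--Schwarz inequality.

Consider the compact set of tensors $(K_1\otimes\cdots\otimes K_m)\zeta$ with $K_j\in B(H_j)$, $\|K_j\|_4\leq1$ and $\|\zeta\|\leq1$. Since $\nu(\psi)$ is the maximum of $\operatorname{Re}\langle\psi,\cdot\rangle$ over this set, its convex hull is the unit ball of~$\nu^*$. So it suffices to check (b) and~(c) for tensors of this kind. For them, both items follow from~(a), because $\|BK\|_4\leq\|B\|\|K\|_4$ and $\|K\otimes K'\|_4=\|K\|_4\|K'\|_4$.

For~(d), let $v_j\in H_j\otimes H_j$ be the vector whose coordinates are the entries of $K_j^*K_j$. Then $\|v_j\|=\|K_j\|_4^2$ and $\|(K_1\otimes\cdots\otimes K_m)\psi\|^2=\langle\psi\boxtimes\overline\psi,v_1\otimes\cdots\otimes v_m\rangle$.
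\end{proof}

A \emph{state} is a positive semidefinite matrix of trace~$1$. We write $H(A)$, $H(A|W)$, $I(A:W)$ and $D(\rho\|\sigma)$ for the von Neumann entropy, conditional entropy, mutual information and relative entropy. We use the chain rule, strong subadditivity and the following standard facts, all of which can be found in~\cite{Wat18}.
\begin{itemize}
\item We always have $I(A:W)\leq2\log\dim A$. If $Y$ is classical, then $I(Y:W)\leq\log\dim W$.
\item Pinsker's inequality gives $\|\rho_{AW}-\rho_A\otimes\rho_W\|_1^2\leq2I(A:W)$.
\item Let $w\in A\otimes W$ be a unit vector with marginal $\rho$ on~$A$, where $\dim W\geq\dim A$. Then every state $\rho'$ on $A$ is the marginal of a unit vector $z\in A\otimes W$ with $\|w-z\|^2\leq\|\rho-\rho'\|_1$. This is Uhlmann's theorem combined with the Fuchs--van de Graaf inequality.
\end{itemize}
We need two further results. The first is due to Alicki and Fannes~\cite{AF04}. The second is the substate theorem of Jain, Radhakrishnan and Sen~\cite{JRS09} (see also~\cite{JN12}).

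\begin{theorem}\label{thm:AF}
Let $\rho,\sigma$ be states on $A\otimes W$ with $\|\rho-\sigma\|_1=\delta<1$. Then
\[
|H(A|W)_\rho-H(A|W)_\sigma|\leq4\delta\log\dim A-2\delta\log\delta-2(1-\delta)\log(1-\delta).
\]
\end{theorem}

\begin{theorem}\label{thm:substate}
For every $\delta>0$ there is a constant $C_\delta>0$ with the following property. If $\rho,\sigma$ are states on the same space and $D(\rho\|\sigma)<\infty$, then there is a state $\rho'$ such that $\|\rho-\rho'\|_1\leq\delta$ and $\rho'\leq2^{C_\delta(D(\rho\|\sigma)+1)}\sigma$.
\end{theorem}

\subsection{Bounding the jointly completely bounded norm}

In this subsection we prove Theorem~\ref{thm:vector}. For an operator $L$ on $(\C^d)^{\otimes m}$, define
\[
\kappa(L)=\sup\ \nu^*\big((L\otimes\Id)(\eta_1\otimes\cdots\otimes\eta_m)\big).
\]
The supremum runs over all Hilbert spaces $F$ and unit vectors $\eta_j\in\C^d\otimes F$. The operator $L\otimes\Id$ acts as $L$ on the $m$ copies of $\C^d$ and trivially on the copies of~$F$, and $\nu^*$ refers to the $m$ factors $\C^d\otimes F$. The following proposition says that the norm of $L$ is controlled by its action on product vectors.

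\begin{proposition}\label{prop:operator}
Every Hermitian operator $L$ on $(\C^d)^{\otimes m}$ satisfies $\|L\|\leq\kappa(L)$.
\end{proposition}

The proof needs a description of arbitrary vectors in a high tensor power $E^{\otimes k}$ of a fixed space~$E$. We call the $k$ factors of this power \emph{sites}.

\begin{definition}
Let $S\subseteq[k]$. A vector $w\in E^{\otimes k}$ is \emph{$S$-simple} if there are states $\sigma_t$ on~$E$, for $t\in S$, such that
\[
\tr_{[k]\setminus S}(ww^*)\leq\bigotimes_{t\in S}\sigma_t.
\]
\end{definition}

If we view such a vector as a matrix with rows indexed by the sites in~$S$, then it equals $\bigotimes_t\sigma_t^{1/2}$ times a contraction. Reading $\sigma_t^{1/2}$ as a unit vector $\eta_t\in E\otimes E$, we obtain
\begin{equation}\label{eq:simple}
w=(\Id_S\otimes B)\bigotimes_{t\in S}\eta_t.
\end{equation}
Here the first half of $\eta_t$ is site~$t$, and $B$ is a contraction from the second halves to the sites outside~$S$.

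\begin{lemma}\label{lem:decouple}
For every Hilbert space $E$, every $m\in\N$ and every $\eps\in(0,1)$, there is a $\theta>0$ such that the following holds for all large enough~$k$. Given unit vectors $v_1,\dots,v_m\in E^{\otimes k}$, there are a set $S\subseteq[k]$ of size $s\geq\theta k$ and vectors $v_1',\dots,v_m'$ such that for each~$j$,
\begin{itemize}
\item $\|v_j-v_j'\|\leq\eps$;
\item $v_j'$ is a linear combination of $S$-simple vectors, with nonnegative coefficients whose sum is at most~$2^{\eps s}$.
\end{itemize}
\end{lemma}

To prove this we will measure some of the sites. Fix vectors $f_1,\dots,f_q\in E$ such that $\sum_yf_yf_y^*=\Id$ and the matrices $f_yf_y^*$ span $B(E)$. (Take any family with the second property and apply $(\sum_yf_yf_y^*)^{-1/2}$ to its members.) These vectors define a measurement with outcomes in~$[q]$. It detects correlations with any other system, however large that system is.

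\begin{lemma}\label{lem:measure}
For every $\alpha>0$ there is a constant $c_\alpha$, depending only on $\alpha$ and $f_1,\dots,f_q$, such that the following holds. Let $\rho$ be a state on $A\otimes W$, where $A=E$ and $W$ is arbitrary, and let $Y$ be the outcome of measuring~$A$. Then
\[
I(A:W)\leq\alpha+c_\alpha I(Y:W).
\]
\end{lemma}

\begin{proof}
Choose $G_1,\dots,G_q\in B(E)$ such that $Z=\sum_y\langle f_y,Zf_y\rangle G_y$ for all $Z\in B(E)$. Let $\Delta=\rho-\rho_A\otimes\rho_W$ and $\Delta_y=(f_y^*\otimes\Id)\Delta(f_y\otimes\Id)$. Then $\Delta=\sum_yG_y\otimes\Delta_y$, and by Pinsker's inequality,
\[
\sum_y\|\Delta_y\|_1=\|\rho_{YW}-\rho_Y\otimes\rho_W\|_1\leq\sqrt{2I(Y:W)}.
\]
Hence $\|\Delta\|_1\leq\sqrt{2I(Y:W)}\max_y\|G_y\|_1$. Now $I(A:W)$ is the difference between the values of $H(A|W)$ on $\rho_A\otimes\rho_W$ and on~$\rho$. By Theorem~\ref{thm:AF} there is therefore an $\alpha'>0$, independent of $W$ and~$\rho$, such that $I(Y:W)\leq\alpha'$ implies $I(A:W)\leq\alpha$. Take $c_\alpha=2\log(\dim E)/\alpha'$.
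\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Put $\delta=\eps^2/2$ and $\alpha=\eps\delta/(4mC_\delta)$. Choose an integer $M\geq2$ such that
\begin{equation}\label{eq:M}
\frac{\log q}{M}\leq\frac\eps2\qquad\text{and}\qquad c_\alpha\,\frac{m\log q+2\log\dim E}{M}\leq\alpha,
\end{equation}
and let $\theta=1/(4M^{2M})$.

First we select a scale. Let $t_1,\dots,t_k$ be a uniformly random ordering of the sites, and let $\Exp$ denote the expectation over this ordering. Write $Y_t$ for the outcome of measuring site~$t$, and $Y_R=(Y_t)_{t\in R}$ for a set of sites~$R$. For $0\leq r<k$, let
\[
h_j(r)=\Exp\,H(Y_{t_{r+1}}\mid Y_{t_1},\dots,Y_{t_r}),
\]
computed in the state $v_jv_j^*$. Each $h_j$ is nonincreasing and takes values in $[0,\log q]$. Consider the integers $r_l=M^{2l}\lfloor k/(2M^{2M})\rfloor$ for $0\leq l\leq M$. The function $h_1+\dots+h_m$ decreases by at most $m\log q$ in total. So there is an $l<M$ such that $r=r_l$ satisfies
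\begin{equation}\label{eq:scale}
h_j(r)-h_j(M^2r)\leq\frac{m\log q}{M}\qquad\text{for all }j\in[m].
\end{equation}
Put $s=Mr$ and $b=(M^2-1)r$. For large $k$ we have
\[
s\geq\theta k,\qquad s/b\leq2/M,\qquad r+s+b\leq k.
\]
Let $R=\{t_1,\dots,t_r\}$ and $S=\{t_{r+1},\dots,t_{r+s}\}$.

Second, we show that once the sites in $R$ are measured, the sites in $S$ are nearly independent. Fix $j$ and an integer $0\leq p<s$. Let $W$ be the unmeasured system formed by the sites $t_{r+1},\dots,t_{r+p}$. Let $U$ be the set of the next $b$ sites in the ordering, and let $t=t_{r+p+1}$ be the first of them. Then
\begin{align*}
b\,\Exp\,H(Y_t\mid W,Y_R)
&=\Exp\sum_{t'\in U}H(Y_{t'}\mid W,Y_R)\\
&\geq\Exp\,H(Y_U\mid W,Y_R)\\
&\geq\Exp\,H(Y_U\mid Y_R)-s\log\dim E\\
&\geq b\,h_j(M^2r)-s\log\dim E.
\end{align*}
The first line holds by the symmetry of the ordering, and the second by strong subadditivity. The third uses $I(Y_U:W\mid Y_R)\leq\log\dim W$. The last uses the chain rule and the monotonicity of~$h_j$. Since $\Exp\,H(Y_t\mid Y_R)=h_j(r)$, we conclude from~\eqref{eq:scale} that
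\[
\Exp\,I(Y_t:W\mid Y_R)\leq\frac{m\log q+2\log\dim E}{M}.
\]
Let $A_t$ denote the unmeasured site~$t$. Applying Lemma~\ref{lem:measure} for each value of $Y_R$ and using~\eqref{eq:M} gives
\begin{equation}\label{eq:onestep}
\Exp\,I(A_t:W\mid Y_R)\leq2\alpha.
\end{equation}

For $y\in[q]^R$, let $P_j(y)$ be the probability that $Y_R=y$. If $P_j(y)>0$, let $\rho_{j,S}^y$ be the conditional state of the sites in~$S$, let $\rho_{j,t}^y$ be its marginal on site~$t$, and put
\[
D_j(y)=D\Big(\rho_{j,S}^y\,\Big\|\,\bigotimes_{t\in S}\rho_{j,t}^y\Big).
\]
This equals $\sum_{t\in S}H(\rho_{j,t}^y)-H(\rho_{j,S}^y)$. By the chain rule, summing~\eqref{eq:onestep} over $p$ therefore gives $\Exp\sum_yP_j(y)D_j(y)\leq2\alpha s$. After summing over $j$ as well, we can fix one ordering for which
\begin{equation}\label{eq:total}
\sum_yP_j(y)D_j(y)\leq2m\alpha s\qquad\text{for all }j\in[m].
\end{equation}

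Third, we construct $v_j'$. Fix $j$ and drop it from the notation. For $y\in[q]^R$, let $f_y=\bigotimes_{t\in R}f_{y_t}$, which has norm at most~$1$. Let $w_y=(f_y^*\otimes\Id)v$, a vector on the sites outside~$R$. Then $\|w_y\|^2=P(y)$, the marginal of $w_y$ on $S$ is $P(y)\rho_S^y$, and
\[
v=\sum_yf_y\otimes w_y.
\]
Call $y$ \emph{good} if $P(y)>0$ and $D(y)\leq2m\alpha s/\delta=\eps s/(2C_\delta)$. By~\eqref{eq:total}, the other values of $y$ have total probability at most~$\delta$.

Let $y$ be good and put $\Lambda=2^{\eps s/2+C_\delta}$. Theorem~\ref{thm:substate} gives a state within trace-norm distance $\delta$ of $\rho_S^y$ that is dominated by $\Lambda\bigotimes_{t\in S}\rho_t^y$. There are at least $b\geq s$ sites outside $R\cup S$. So this state is the marginal on $S$ of a unit vector~$z_y$, on the sites outside~$R$, with
\[
\|w_y-\sqrt{P(y)}\,z_y\|^2\leq\delta P(y).
\]
Define
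\[
v'=\sum_{y\text{ good}}\sqrt{P(y)}\,f_y\otimes z_y.
\]
The map $(x_y)_y\mapsto\sum_yf_y\otimes x_y$ is the adjoint of an isometry, and hence a contraction. Thus $\|v-v'\|^2\leq2\delta=\eps^2$. Each vector $\Lambda^{-1/2}f_y\otimes z_y$ is $S$-simple. Finally, by~\eqref{eq:M}, the coefficients of these vectors in $v'$ add up to at most
\[
\Lambda^{1/2}\sum_y\sqrt{P(y)}\leq(\Lambda q^r)^{1/2}\leq2^{(\eps s+C_\delta)/2},
\]
which is at most $2^{\eps s}$ when $k$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:operator}]
Let $\psi$ be a unit eigenvector of $L$ whose eigenvalue $\lambda$ satisfies $|\lambda|=\|L\|$. Put $E=\C^d\otimes\C^d$ and
\[
\Psi_k=(\psi\boxtimes\overline\psi)^{\boxtimes k}\in E^{\otimes k}\otimes\cdots\otimes E^{\otimes k},\qquad a_k=\|\Psi_k\|_{\inj}.
\]
We have $0<a_k\leq1$ and $a_{k+l}\geq a_ka_l$. By Fekete's lemma, $a_k^{1/k}$ converges to $a=\sup_ka_k^{1/k}>0$. The tensor $\Psi_k\boxtimes\overline{\Psi_k}$ differs from $\Psi_{2k}$ only by a reordering inside each of its $m$ factors. So Lemma~\ref{lem:nu}(d) gives
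\begin{equation}\label{eq:nuPsi}
\nu(\Psi_k)\leq a_{2k}^{1/2}\leq a^k.
\end{equation}

Fix $\eps>0$ with $(1+\eps)^m\leq3/2$, and let $k$ be large. Choose unit vectors $v_1,\dots,v_m\in E^{\otimes k}$ with $|\langle\Psi_k,v_1\otimes\cdots\otimes v_m\rangle|=a_k$. Let $S$, $s$ and $v_j'$ be given by Lemma~\ref{lem:decouple}, and write $v'=v_1'\otimes\cdots\otimes v_m'$. Expanding each $v_j'$ as $v_j+(v_j'-v_j)$ and using the definition of $a_k$ shows that
\begin{equation}\label{eq:overlap}
|\langle\Psi_k,v'\rangle|\geq a_k-\big((1+\eps)^m-1\big)a_k\geq a_k/2.
\end{equation}

Let $L_S$ be the operator that applies $L$ to the space holding the $t$th copy of~$\psi$, for every $t\in S$, and acts trivially elsewhere. It is Hermitian, and $L_S\Psi_k=\lambda^s\Psi_k$.

Suppose that $w_1,\dots,w_m\in E^{\otimes k}$ are $S$-simple. Write them as in~\eqref{eq:simple}, with contractions $B_j$ and unit vectors~$\eta_{j,t}$. Since $L_S$ acts only on sites in~$S$, which the $B_j$ do not touch,
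\[
L_S(w_1\otimes\cdots\otimes w_m)=\Big(\bigotimes_{j=1}^m(\Id_S\otimes B_j)\Big)\Big(\mathop{\boxtimes}_{t\in S}\xi_t\Big),\qquad
\xi_t=(L\otimes\Id)(\eta_{1,t}\otimes\cdots\otimes\eta_{m,t}).
\]
The definition of $\kappa$, with $F=\C^d\otimes E$, gives $\nu^*(\xi_t)\leq\kappa(L)$. By Lemma~\ref{lem:nu}(b) and~(c), the tensor above has $\nu^*$-norm at most $\kappa(L)^s$. Expanding each $v_j'$ into $S$-simple vectors, we obtain
\begin{equation}\label{eq:cost}
\nu^*(L_Sv')\leq2^{m\eps s}\kappa(L)^s.
\end{equation}

Together, \eqref{eq:nuPsi}, \eqref{eq:overlap} and~\eqref{eq:cost} give
\[
\frac{a_k}{2}\,\|L\|^s\leq|\langle\Psi_k,L_Sv'\rangle|\leq\nu(\Psi_k)\,\nu^*(L_Sv')\leq a^k\,2^{m\eps s}\kappa(L)^s.
\]
Since $s\geq\theta k$ and $a^k\geq a_k$, it follows that
\[
\|L\|\leq\big(2a^k/a_k\big)^{1/(\theta k)}\,2^{m\eps}\,\kappa(L).
\]
The number $\theta$ does not depend on~$k$, so the first factor tends to~$1$ as $k\to\infty$. Now let $\eps\to0$.
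\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $L=\sum_iT(i)X_1(i_1)\otimes\cdots\otimes X_m(i_m)$, where the $X_j(a)\in M_d$ are contractions. Given unit vectors $\eta_j\in\C^d\otimes F$, put $u_j(a)=(X_j(a)\otimes\Id)\eta_j$. These vectors have norm at most~$1$, and
\[
(L\otimes\Id)(\eta_1\otimes\cdots\otimes\eta_m)=\sum_iT(i)\,u_1(i_1)\otimes\cdots\otimes u_m(i_m).
\]
So $\kappa(L)\leq\|\Phi\|_{\vect}$ by~\eqref{eq:vecdual}. The vector norm does not change when $T$ is replaced by~$\overline T$, and hence also $\kappa(L^*)\leq\|\Phi\|_{\vect}$. By the triangle inequality, the same bound holds for the Hermitian operators $\operatorname{Re}L$ and $\operatorname{Im}L$. Applying Proposition~\ref{prop:operator} to both gives $\|L\|\leq2\|\Phi\|_{\vect}$.
\end{proof}

\begin{remark}
The density $\theta$ depends very badly on~$d$, but it disappears in the limit $k\to\infty$. This is why the result does not depend on the dimension. The argument does need $d$ to be finite, and we make no claim about commuting operators on an infinite-dimensional space.
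\end{remark}

\subsection{Bounding the vector norm}

In this subsection, the $u_j(a)\in H_j$ are vectors of norm at most~$1$ and
\[
\xi=\sum_iT(i)\,u_1(i_1)\otimes\cdots\otimes u_m(i_m).
\]

\begin{proposition}\label{prop:weights}
Let $\mu_j$ be a strictly positive probability vector on $[n_j]$, for each $j\in[m-1]$. Then
\[
\nu^*(\xi)^2\leq K_G^{m-1}\|\Phi\|\Bigg(\sum_{i_1,\dots,i_{m-1}}\frac{\big\|\sum_aT(i_1,\dots,i_{m-1},a)\,u_m(a)\big\|^2}{\mu_1(i_1)\cdots\mu_{m-1}(i_{m-1})}\Bigg)^{1/2}.
\]
\end{proposition}

We will use a version of the multilinear Grothendieck inequality of Blei and Tonge~\cite{Ble79,Ton78}. It is not new, but it has a short derivation from~\eqref{eq:GT}, which we include.

\begin{lemma}\label{lem:BT}
For every $j\in[m]$,
\[
\sum_{a\in[n_j]}\Big\|\sum_{i\,:\,i_j=a}T(i)\bigotimes_{l\neq j}u_l(i_l)\Big\|\leq K_G^{m-1}\|\Phi\|.
\]
\end{lemma}

\begin{proof}
We claim that for all vectors $y_{ab}\in H$ and all vectors $u(b)$ in the unit ball of~$H'$,
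\begin{equation}\label{eq:GTvector}
\sum_a\Big\|\sum_by_{ab}\otimes u(b)\Big\|\leq K_G\max_{|z_b|\leq1}\sum_a\Big\|\sum_bz_by_{ab}\Big\|.
\end{equation}
For $H=\C$ this restates~\eqref{eq:GT}. By approximation with simple functions, that case remains true when the sum over $a$ is replaced by an integral over a finite measure space.

For general $H$, let $g$ be a standard complex Gaussian vector in~$H$ and let $c=\Exp|g_1|$. Then $\Exp|\langle g,y\rangle|=c\|y\|$ for $y\in H$. If $Y\in H\otimes H'$ is a unit vector with Schmidt coefficients $\sqrt{\lambda_t}$, then concavity of the square root gives
\[
\Exp\|(g^*\otimes\Id)Y\|=\Exp\Big(\sum_t\lambda_t|g_t|^2\Big)^{1/2}\geq c.
\]
So~\eqref{eq:GTvector} follows from the scalar case, applied to the functions $(a,g)\mapsto\langle g,y_{ab}\rangle$.

Now apply~\eqref{eq:GTvector} once for each $l\neq j$, to replace the vectors $u_l(b)$ by scalars of modulus at most~$1$. The expression that remains is at most~$\|\Phi\|$.
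\end{proof}

We will also use that for nonnegative numbers $b_1,\dots,b_n$,
\begin{equation}\label{eq:inf}
\inf_\mu\sum_a\frac{b_a^2}{\mu(a)}=\Big(\sum_ab_a\Big)^2,
\end{equation}
where $\mu$ ranges over the strictly positive probability vectors on~$[n]$.

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Let $\mu_m$ be any strictly positive probability vector on~$[n_m]$. Define $U_j:\C^{n_j}\to H_j$ by $U_je_a=\sqrt{\mu_j(a)}\,u_j(a)$, and let $\tau$ be the tensor with entries $T(i)/\sqrt{\mu_1(i_1)\cdots\mu_m(i_m)}$. Then $\|U_j\|_2\leq1$ and $\xi=(U_1\otimes\cdots\otimes U_m)\tau$.

Let $U_j=V_jP_j$ be the polar decomposition. We have $U_j=(V_jP_j^{1/2})P_j^{1/2}$ and $\|V_jP_j^{1/2}\|_4\leq1$. By Lemma~\ref{lem:nu}(a) and the Cauchy--Schwarz inequality,
\begin{align*}
\nu^*(\xi)^2&\leq\langle\tau,(P_1\otimes\cdots\otimes P_m)\tau\rangle\\
&\leq\|(P_1\otimes\cdots\otimes P_{m-1}\otimes\Id)\tau\|\,\|(\Id\otimes\cdots\otimes\Id\otimes P_m)\tau\|\\
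&=\|(U_1\otimes\cdots\otimes U_{m-1}\otimes\Id)\tau\|\,\|(\Id\otimes\cdots\otimes\Id\otimes U_m)\tau\|.
\end{align*}
The second factor is the square root that appears in the statement, and it does not depend on~$\mu_m$. The square of the first factor is
\[
\sum_a\frac1{\mu_m(a)}\Big\|\sum_{i\,:\,i_m=a}T(i)\bigotimes_{l<m}u_l(i_l)\Big\|^2.
\]
By~\eqref{eq:inf} and Lemma~\ref{lem:BT}, its infimum over $\mu_m$ is at most $(K_G^{m-1}\|\Phi\|)^2$.
\end{proof}

\begin{corollary}\label{cor:vec}
We have $\|\Phi\|_{\vect}\leq K_G^{m-1}(n_1\cdots n_{m-2})^{1/4}\|\Phi\|$.
\end{corollary}

\begin{proof}
In Proposition~\ref{prop:weights}, take $\mu_1,\dots,\mu_{m-2}$ to be uniform. The sum under the square root becomes
\[
n_1\cdots n_{m-2}\sum_b\frac1{\mu_{m-1}(b)}\Big\|\sum_{i\,:\,i_{m-1}=b}T(i)\,e_{i_1}\otimes\cdots\otimes e_{i_{m-2}}\otimes u_m(i_m)\Big\|^2.
\]
Apply~\eqref{eq:inf}, and then Lemma~\ref{lem:BT} with $j=m-1$ and with standard basis vectors in the first $m-2$ positions. This shows that the infimum over $\mu_{m-1}$ is at most $n_1\cdots n_{m-2}(K_G^{m-1}\|\Phi\|)^2$. The claim now follows from~\eqref{eq:vecdual}.
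\end{proof}

\subsection{The example}

Following~\cite{BV13,Pis12b}, we obtain the lower bound by expanding a random matrix of rank one in a basis of tensor products of unitaries. The estimate we need is the following. Its Gaussian analogue appears in~\cite{Pis12b} with an extra factor $(\log d)^{m/2}$. In this subsection, $C$ denotes a constant that depends only on~$m$ and may change from line to line.

\begin{proposition}\label{prop:random}
For every $d\in\N$ there are tensors $g,g'\in(\C^d)^{\otimes m}$ with entries in $\{-1,1\}$ such that for all $X_1,\dots,X_m\in M_d$,
\[
|\langle g,(X_1\otimes\cdots\otimes X_m)g'\rangle|\leq Cd\prod_{j=1}^m\|X_j\|_2.
\]
\end{proposition}

Let the entries of $g$ and $g'$ be independent uniformly random signs, and put
\[
F(X_1,\dots,X_m)=\langle g,(X_1\otimes\cdots\otimes X_m)g'\rangle.
\]
Hoeffding's inequality and a union bound over a $\frac1{2m}$-net of the unit ball of $\C^d$ show that with probability at least~$3/4$,
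\begin{equation}\label{eq:ginj}
\max\{\|g\|_{\inj},\|g'\|_{\inj}\}\leq C\sqrt d.
\end{equation}
The Hanson--Wright inequality~\cite{RV13} shows that for every fixed matrix $A$ and every $p\geq1$,
\begin{equation}\label{eq:HW}
\Pr\big[|\langle g,Ag'\rangle|>C(\sqrt p\,\|A\|_2+p\|A\|)\big]\leq e^{-p}.
\end{equation}
Write $s_1(A)\geq s_2(A)\geq\cdots$ for the singular values of~$A$, padded with zeros. We first treat matrices of a given rank.

\begin{lemma}\label{lem:rank}
With positive probability, the following holds for all $j\in[m]$ and $r\in[d]$. If $X_1,\dots,X_m\in M_d$ have rank at most~$r$, with $\|X_j\|\leq1$ and $\|X_l\|_2\leq1$ for $l\neq j$, then
\[
|F(X_1,\dots,X_m)|\leq C\Big(d\sum_{t\leq r}s_t\Big(\bigotimes_{l\neq j}X_l\Big)+r\sqrt d\Big).
\]
\end{lemma}

\begin{proof}
Fix $r$ and, to ease notation, let $j=m$. Let $\mathcal D$ be the set of diagonal $r\times r$ matrices whose diagonal entries are nonincreasing and lie in $\{1,2^{-1},\dots,2^{-d}\}$. Then $|\mathcal D|=\binom{r+d}{r}\leq4^d$.

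For $\Delta_1,\dots,\Delta_{m-1}\in\mathcal D$, split $\Delta=\Delta_1\otimes\cdots\otimes\Delta_{m-1}$ as $\Delta'+\Delta''$, where $\Delta'$ keeps the $r$ largest diagonal entries and $\Delta''$ keeps the rest. With $\omega=\tr\Delta'$, we have $\|\Delta''\|\leq\omega/r$. For $d\times r$ contractions $U_1,V_1,\dots,U_m,V_m$, put
\[
U=U_1\otimes\cdots\otimes U_{m-1},\qquad V=V_1\otimes\cdots\otimes V_{m-1},\qquad Z=U_mV_m^*.
\]

The matrix $U\Delta'V^*$ is a combination, with nonnegative coefficients of sum~$\omega$, of matrices $yz^*$ in which $y$ and $z$ are product vectors of norm at most~$1$. For each of these,
\[
|\langle g,(yz^*\otimes Z)g'\rangle|\leq\|(y^*\otimes\Id)g\|\,\|(z^*\otimes\Id)g'\|\leq\|g\|_{\inj}\|g'\|_{\inj}.
\]
So whenever~\eqref{eq:ginj} holds,
\begin{equation}\label{eq:heavy}
|\langle g,(U\Delta'V^*\otimes Z)g'\rangle|\leq Cd\omega.
\end{equation}

The matrix $U\Delta''V^*\otimes Z$ has operator norm at most $\omega/r$ and Schatten $2$-norm at most $\sqrt r\,\|\Delta\|_2$. The set of $d\times r$ contractions contains a $\frac1{4m}$-net, in the operator norm, of size at most $(1+8m)^{2dr}$. Apply~\eqref{eq:HW} with $p$ a large enough multiple of~$dr$, and take a union bound. Except with probability at most $2^{-r}/(4m)$, we get
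\begin{equation}\label{eq:light}
|\langle g,(U\Delta''V^*\otimes Z)g'\rangle|\leq C\big(r\sqrt d\,\|\Delta\|_2+d\omega\big)
\end{equation}
for all choices of the $\Delta_l$ and all $U_l,V_l$ in the net. For fixed $\Delta$, the inner product on the left is real-linear in each of the $2m$ matrices $U_l,V_l$. Its maximum modulus over all contractions is therefore at most twice its maximum modulus over the net. So~\eqref{eq:light} holds for all contractions. Summing the failure probabilities over $j$ and~$r$, we find that \eqref{eq:heavy} and~\eqref{eq:light} hold in all cases with probability at least~$1/2$.

Now let $X_1,\dots,X_m$ be as in the statement. For $l<m$, let $\Sigma_l$ be the diagonal matrix of the first $r$ singular values of~$X_l$, and round its entries up to obtain $\Delta_l\in\mathcal D$. Then $X_l=U_l\Delta_lV_l^*$ for $l<m$ and $X_m=U_mV_m^*$, for suitable contractions. Since $\Delta_l\leq2\Sigma_l+2^{-d}\Id$, we have
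\[
\|\Delta\|_2\leq3^{m-1}\qquad\text{and}\qquad\omega\leq2^{m-1}\sum_{t\leq r}s_t\Big(\bigotimes_{l<m}X_l\Big)+3^{m-1}r2^{-d}.
\]
Adding \eqref{eq:heavy} and~\eqref{eq:light} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Fix $g,g'$ as in Lemma~\ref{lem:rank}, and let $\|X_j\|_2\leq1$ for all~$j$. Use the singular value decomposition to write $X_j=\sum_cX_{j,c}$. Here $0\leq c\leq\log d$, and $X_{j,c}$ collects the singular values whose index lies in $[2^c,2^{c+1})$.

Expand $F(X_1,\dots,X_m)$ into the terms $F(X_{1,c_1},\dots,X_{m,c_m})$. Group these according to $c=\max_lc_l$ and the first index $j$ with $c_j=c$. The group indexed by $(j,c)$ adds up to $F(Y_1,\dots,Y_m)$, where
\[
Y_l=\sum_{c'<c}X_{l,c'}\ \ (l<j),\qquad Y_j=X_{j,c},\qquad Y_l=\sum_{c'\leq c}X_{l,c'}\ \ (l>j).
\]
These matrices have rank at most $\min\{2^{c+1},d\}$, and $\|Y_j\|=s_{2^c}(X_j)$. The singular values of $\bigotimes_{l\neq j}Y_l$ are bounded by those of $W_j=\bigotimes_{l\neq j}X_l$. Lemma~\ref{lem:rank} therefore gives
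\begin{equation}\label{eq:dyadic}
|F(X_1,\dots,X_m)|\leq C\sum_{j=1}^m\sum_cs_{2^c}(X_j)\Big(d\sum_{t\leq2^{c+1}}s_t(W_j)+2^{c+1}\sqrt d\Big).
\end{equation}

Fix $j$ and put $x_c=2^{c/2}s_{2^c}(X_j)$ and $y_b=2^{b/2}s_{2^b}(W_j)$. Singular values are nonincreasing, and $X_j$ and $W_j$ have Schatten $2$-norm at most~$1$. Hence $\sum_cx_c^2\leq2$ and $\sum_by_b^2\leq2$. Moreover, $\sum_{t\leq2^{c+1}}s_t(W_j)\leq\sum_{b\leq c+1}2^{b/2}y_b$. The sum over $c$ in~\eqref{eq:dyadic} is thus at most
\[
d\sum_c\sum_{b\leq c+1}2^{(b-c)/2}x_cy_b+2\sqrt d\sum_{c\leq\log d}2^{c/2}x_c.
\]
In the first term, apply the Cauchy--Schwarz inequality for each fixed value of $c-b$. Both terms are then bounded by geometric series with sum at most~$Cd$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:vector} and Corollary~\ref{cor:vec}.

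For the lower bound, let $d_j=\lfloor\sqrt{n_j}\rfloor$ for $j<m$. Put $d=d_m=d_{m-1}$ and $N=d_1\cdots d_m$. Restrict the tensors from Proposition~\ref{prop:random} to the coordinates in $[d_1]\times\cdots\times[d_m]$. The restrictions $g,g'$ have norm~$\sqrt N$. They satisfy the same estimate for $X_j\in M_{d_j}$, as one sees by padding these matrices with zeros.

For each $j$, let $W_j(1),\dots,W_j(d_j^2)$ be unitary matrices that form an orthogonal basis of~$M_{d_j}$, such as the Weyl matrices. Put $W(i)=W_1(i_1)\otimes\cdots\otimes W_m(i_m)$. Let $\Phi$ have coefficients
\[
T(i)=\langle g,W(i)g'\rangle
\]
if $i_j\leq d_j^2$ for all~$j$, and zero otherwise. For scalars $|z_a|\leq1$, we have $\|\sum_az_aW_j(a)\|_2\leq d_j^{3/2}$. Hence $\|\Phi\|\leq CdN^{3/2}$. On the other hand, the matrices $W(i)^*/\sqrt N$ form an orthonormal basis of~$M_N$, and so
\[
\|\Phi\|_{\jcb}\geq\Big\|\sum_iT(i)W(i)^*\Big\|=\|Ng'g^*\|=N^2.
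\]
The ratio of the two norms is therefore at least $\sqrt N/(Cd)=\sqrt{d_1\cdots d_{m-2}}/C$. Since $d_j\geq\sqrt{n_j}/2$, the result follows.
\end{proof}

Passing to the real or the imaginary part of $T$ costs at most a factor~$2$ in the ratio. So the lower bound is also attained by real tensors, and hence by XOR games.

\section{Independent questions}

A different choice of weights in Proposition~\ref{prop:weights} gives a bound in which the dimensions $n_j$ do not appear.

\begin{theorem}\label{thm:free}
Suppose that there are probability vectors $\mu_1,\dots,\mu_{m-1}$ such that for all $i_1,\dots,i_{m-1}$,
\[
\sum_a|T(i_1,\dots,i_{m-1},a)|\leq\mu_1(i_1)\cdots\mu_{m-1}(i_{m-1}).
\]
Then $\|\Phi\|_{\jcb}^2\leq4K_G^{m-1}\|\Phi\|$.
\end{theorem}

\begin{proof}
Delete the indices at which some $\mu_j$ vanishes, as $T$ is zero there. By the triangle inequality, the sum under the square root in Proposition~\ref{prop:weights} is at most $\sum\mu_1(i_1)\cdots\mu_{m-1}(i_{m-1})=1$. Hence $\|\Phi\|_{\vect}^2\leq K_G^{m-1}\|\Phi\|$, and Theorem~\ref{thm:vector} finishes the proof.
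\end{proof}

Consider an XOR game with classical bias $\beta$ and entangled bias~$\beta^*$. Then $\beta^*\leq\|\Phi\|_{\jcb}$, and splitting scalars into real and imaginary parts shows that $\|\Phi\|\leq2^m\beta$. So if the questions of some $m-1$ of the players are mutually independent, Theorem~\ref{thm:free} gives
\[
\beta\geq\frac{(\beta^*)^2}{2^{m+2}K_G^{m-1}}.
\]
Bannink, Bri\"et, Buhrman, Labib and Lee~\cite{BBBLL19} proved that $\beta\geq(\beta^*)^{2^m}$ when all $m$ questions are independent. Theorem~\ref{thm:free} lowers the exponent from $2^m$ to~$2$ under a weaker hypothesis. It also covers their three-player line games, for which they obtained a qualitative bound from the inverse theorem for the Gowers norms.

The forms studied in~\cite{BP19} are of the latter type. They are given by a finite Abelian group~$\Gamma$, a function $f_0:\Gamma\to\C$ and the formula
\[
\Phi(f_1,f_2,f_3)=\sum_{x,y\in\Gamma}f_0(y)f_1(x)f_2(x+y)f_3(x+2y).
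\]
If $|f_0|\leq1$, then Theorem~\ref{thm:free} applies to $\Phi/|\Gamma|^2$ and yields $\|\Phi\|_{\jcb}\leq2K_G|\Gamma|\,\|\Phi\|^{1/2}$. Any power saving over the trivial bound $|\Gamma|^2$ for the scalar sum thus gives a power saving for its matrix-valued version. We do not know whether, for three players, an entangled bias bounded away from zero forces the same for the classical bias when no independence is assumed.

\end{document}
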